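\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Si}{\Sigma}
\newcommand{\De}{\Delta}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\fs}{\mathfrak s}
\newcommand{\sm}{\smallsetminus}
\newcommand{\HM}{\mathit{HM}}
\newcommand{\VH}{\mathit{VH}}
\newcommand{\PD}{\operatorname{PD}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title{Floer homology and the generalized Alexander polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

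\begin{abstract}
We use monopole Floer homology to assign to each virtual link a finite-dimensional graded vector space whose Euler characteristic is the generalized Alexander polynomial, as asked for by Boden and Chrisman. The homology is defined for all links in thickened surfaces, where it satisfies a skein exact triangle, and it is evaluated on the minimal representative. Our main result is that it turns three known obstructions into exact criteria. A virtual knot is classical if and only if its homology vanishes, and it is almost classical if and only if its homology lies on one diagonal. A knot in a thickened surface of positive genus is a minimal representative if and only if the support of its homology spans the first homology of the surface.
\end{abstract}

\maketitle

\section{Introduction}

The Alexander polynomial of a knot in $S^3$ gives a lower bound for its genus. It is the Euler characteristic of knot Floer homology, and the homology determines the genus exactly \cite{OS}. In this paper, we take the corresponding step for the generalized Alexander polynomial $\De^0_L(s,t)$ of a virtual link.

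This polynomial goes back to Jaeger, Kauffman, and Saleur \cite{JKS} and to Sawollek \cite{Saw}, and it is used mainly as an obstruction. It is zero for classical links. More generally, it is zero for almost classical links, those with a null-homologous representative in a thickened surface $\Si\times I$ \cite{SW,BGH}. Carter, Silver, and Williams defined a refinement with exponents in $H_1(\Si)$, and the exponents that occur can show that a representative has minimal genus \cite{CSW}. Boden and Chrisman proved that $\De^0$ is zero on every virtual knot concordant to an almost classical one, so the first two obstructions say nothing about slice knots. They ended their paper by asking for a knot homology theory that categorifies $\De^0$ \cite[\S 4.5]{BC}.

Our main result, Theorem \ref{thm:main}, gives such a theory $\VH$ and shows that all three obstructions become necessary and sufficient conditions. The space $\VH(L)$ is finite-dimensional, it is graded by $\ZZ^2\oplus\ZZ/2$ up to an overall shift, and its Euler characteristic is $\De^0_L(s,t)$ with no additional factor. For a virtual knot, it vanishes precisely in the classical case, and it lies on one diagonal precisely in the almost classical case. It comes from an invariant $V(\Si,L)$ of links in thickened surfaces, which decides whether a given representative of a virtual knot is minimal. We also prove a skein exact triangle for $V$, and we show that tying in a local knot tensors $V$ with the knot Floer homology of that knot.

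Two earlier constructions are close to ours. Juh\'asz, Kauffman, and Ogasa \cite{JKO} proposed several Heegaard Floer groups for knots in thickened surfaces. Their groups change under stabilization, and they obtained invariants of virtual knots by using the minimal representative. Our group $V$ also changes under stabilization, and we use the same device. To our knowledge, their groups have not been shown to categorify $\De^0$ or to have the detection properties above. Wang \cite{Wang} developed a monopole Floer homology for $3$-manifolds with toroidal boundary. It categorifies the torsion, has a tensor product gluing formula, and detects the Thurston norm. It applies to link exteriors in $T^2\times I$, and in genus one our construction may be viewed as a variant of his. Here the boundary has arbitrary genus. We treat it using the method of closures and excision due to Kronheimer and Mrowka \cite{KM2}.

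In \S\ref{S2}, we collect the background and outline the argument. In \S\ref{S3}, we extract invariants of manifolds with boundary from the Floer homology of closed manifolds. These are applied to link exteriors in \S\ref{S4}. The main theorem is proved in \S\ref{ss:main}, and it is followed by applications and open questions.

\section{Preparations}\label{S2}

\subsection{Basic notions}\label{ss:basic}
Links are oriented and nonempty, and $\Si$ is a closed connected oriented surface of genus $g$. For a link $L\subset\Si\times I$, we write $X$ for its exterior and $\Si_i$ for $\Si\times\{i\}$. We regard $\Si_1$ as the top.

To \emph{destabilize} is to isotope $L$ off a vertical annulus $a\times I$, surger the surface along $a$, and discard empty components. A virtual link is a link in a possibly disconnected thickened surface, up to oriented diffeomorphism and the equivalence generated by this operation. By Kuperberg's theorem \cite{Kup}, every representative destabilizes to a \emph{minimal} one, which is unique up to diffeomorphism. A knot fails to be minimal exactly when $X$ contains an annulus from $\Si_0$ to $\Si_1$ whose core is nonzero in $H_1(\Si)$, since such an annulus is isotopic in $\Si\times I$ to a vertical one. A null-homologous link stays null-homologous under destabilization. Thus a virtual knot is almost classical if and only if its minimal representative is null-homologous (see \cite[\S 6]{BGH}).

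Let $x_M$ denote the Thurston norm on $H^1(M)$. On a product $P\times S^1$ with $\chi(P)<0$, it is $x(\be)=|\chi(P)\,\be(S^1)|$. It is additive when an irreducible manifold is cut along incompressible tori. If a manifold is glued from such products along tori, then every class that is nonzero on all their circle fibers is a fibered class \cite[\S\S 3--4]{EN}.

\begin{lemma}\label{lem:fill}
Let $J_1\cup\dots\cup J_k$ be a link in a compact oriented $3$-manifold $Y$, with exterior $E$. Suppose that $Y$ and $E$ are irreducible and that their boundary components, if any, are incompressible tori. For $\be\in H^1(Y;\ZZ)$, the norm $x_E(\be)$ is realized by a surface meeting $\partial\nu(J_i)$ in exactly $|\be(J_i)|$ meridians, and
$$x_E(\be)\ge x_Y(\be)+\sum_i|\be(J_i)|.$$
\end{lemma}

\begin{proof}
For the first claim, cap off trivial boundary curves and tube together adjacent boundary curves with opposite orientations. Now fill the meridians with disks. A sphere or disk in the resulting surface is trivial in $H_2(Y,\partial Y)$. Its intersections with $J_i$ all have the same sign, so there are none. Hence each added disk lowers $\chi_-$ by one.
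\end{proof}

\subsection{Generalized Alexander polynomial}
Take a diagram in which every component has an undercrossing, and assign a variable to each arc between consecutive classical crossings. At a crossing of sign $\sigma$, let $v,w$ be the incoming over- and underarcs, and let $v',w'$ be the outgoing ones. Then $\De^0_L(s,t)$ is the determinant of the system
\begin{equation}\label{eq:rel}
v'=s^{-\sigma}v,\qquad w'=t^{-\sigma}w+\bigl(1-(st)^{-\sigma}\bigr)v
\end{equation}
(see \cite[\S 2.2]{BC}). We consider it up to units.

For $L\subset\Si\times I$, the group $H_1(X)$ is the direct sum of $H_1(\Si_1)$ and the free abelian group on the meridians. Sending every meridian to $\mu$ gives a homomorphism
$$\xi\colon H_1(X)\to A=H_1(\Si)\oplus\ZZ\mu.$$
We write $e^a$ for the element of $\ZZ[A]$ given by $a\in A$. Let $\tau$ denote Reidemeister torsion over the fraction field of $\ZZ[A]$. It is taken to be zero for a complex that is not acyclic, and it equals $\det\partial_2$ for a complex with only $1$- and $2$-cells. Define
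$$\rho\colon A\to\ZZ^2,\qquad \rho(\ga+k\mu)=(\ga\cdot[L]+k,\ k).$$
On group rings, $\rho(e^\ga)=s^{\ga\cdot[L]}$ and $\rho(e^\mu)=st$. The torsion $\tau(X,\Si_1)$ is a form of the polynomial of \cite{CSW}. We include the next lemma to fix conventions.

\begin{lemma}\label{lem:torsion}
Up to units, $\rho(\tau(X,\Si_1))=\De^0_L(s,t)$.
\end{lemma}

\begin{proof}
Up to simple homotopy, $X$ is built from $\Si_1$ with one $1$-cell for each arc and two $2$-cells for each crossing, giving the Wirtinger relations. In a trivialization of the coefficients over $\Si$ near the crossing, their Fox derivatives are $v'=v$ and $w'=(st)^{-\sigma}w+(1-(st)^{-\sigma})v$. Compute $\ga\cdot[L]$ using the left push-off of the diagram. The paths through the crossing from $v$ to $v'$, from $w$ to $w'$, and from $v$ to $w'$ meet this push-off algebraically $\sigma$, $-\sigma$, and $0$ times. Inserting the corresponding powers of $s$ gives \eqref{eq:rel}.
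\end{proof}

\subsection{Monopole Floer homology}
Let $\Lambda$ be the fraction field of the group ring $\mathbb F_2[\RR]$. Let $Z$ be a closed connected oriented $3$-manifold with a real $1$-cycle $\eta$ and a non-torsion spin$^c$ structure $\fs$. The monopole Floer homology $\HM(Z,\fs;\eta)$, with local coefficients determined by $\eta$, is a finite-dimensional $\ZZ/2$-graded vector space over $\Lambda$. It is nonzero for only finitely many $\fs$ \cite{KM1,KM2}.

Call $\eta$ \emph{generic} if pairing with it is injective on $H^1(Z;\ZZ)$. The chain complex is obtained by base change from one over $\mathbb F_2[H^1(Z;\ZZ)]$. Hence all generic cycles give the same graded dimensions. For any $\eta$, the dimension is at most the untwisted one, and the Euler characteristic is independent of $\eta$.

Let $R\subset Z$ be a nonempty closed oriented surface whose components $R_i$ have genus at least two. We write $\HM(Z|R;\eta)$ for the sum over those $\fs$ with $\langle c_1(\fs),R_i\rangle=-\chi(R_i)$ for all $i$. For disconnected $Z$, we take the tensor product. We will use the following results.

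\smallskip
\noindent\textbf{(F1) Duality} \cite{KM1}. For generic cycles, the groups of $(Z,\fs)$ and $(-Z,\fs)$ are dual, up to a shift of parity independent of $\fs$.

\smallskip
\noindent\textbf{(F2) Euler characteristic} \cite{MT}, \cite[\S 2.5]{KM2}. Suppose $b_1(Z)>1$. Up to an overall sign, the Euler characteristic of $\HM(Z,\fs;\eta)$ is the Seiberg--Witten invariant $SW(\fs)$, and $\sum_{\fs} SW(\fs)e^{\PD c_1(\fs)/2}$ is the symmetrized Milnor torsion of $Z$.

\smallskip
\noindent\textbf{(F3) Thurston norm} \cite[\S\S 40--41]{KM1}, \cite[Theorem 6.1]{KMOS}. If $\HM(Z,\fs;\eta)\neq0$, then $\langle c_1(\fs)\cup\be,[Z]\rangle\le x_Z(\be)$ for all $\be\in H^1(Z;\ZZ)$. If $Z$ is irreducible, $\eta$ is generic, and $x_Z(\be)>0$, then equality is attained. (The cited theorem gives nonvanishing for an open set of classes $[\eta]$. Apply it to a taut foliation \cite{Gab} containing the components of genus at least two of a norm-minimizing surface.) If $\be$ is moreover fibered, the groups attaining equality have total dimension one \cite[Lemma 4.7]{KM2}. If $\eta$ has nonzero intersection number with an embedded sphere, all the groups vanish.

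\smallskip
\noindent\textbf{(F4) Excision} \cite[\S 3]{KM2}; see \cite[\S 2.2]{Siv} for characteristic two. Let $S,S'$ be either two components of $R$ of the same genus or two disjoint oriented tori missing $R$. Suppose $\eta$ crosses each in one point, with the same nonzero weight. Cut along $S$ and $S'$, and reglue crosswise by an oriented diffeomorphism $S\to S'$ matching these points. We call this a \emph{swap}. If every component of the $3$-manifold meets $R$, both before and after the swap, then the excision cobordism induces an isomorphism between the two groups $\HM(Z|R;\eta)$.

In genus at least two, the proof of (F4) depends on $\eta$ only through the equality $\HM(S\times S^1|S;\eta)=\Lambda$, which holds for all $\eta$ \cite[Corollary 2.3]{KM2}. A swap that disconnects a component is covered by applying the theorem to its inverse.

\smallskip
\noindent\textbf{(F5) Surgery} \cite[\S 5]{KMOS}. Three fillings of a knot exterior, along slopes at pairwise distance one, fit into an exact triangle of cobordism maps. The local coefficients may be given by any cycle in the exterior.

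\subsection{Sketch of the proof}
Gluing the top of $X$ to the bottom would destroy the bigrading, because a curve $\ga$ on the top and its copy on the bottom differ in $A$ by $\pm(\ga\cdot[L])\mu$. We close $X$ up with standard manifolds called blocks, chosen so that $\xi$ extends. By excision, each block multiplies the graded dimension of the Floer homology by a binomial. If the two terms of every binomial are far apart, the homology falls into widely separated copies of one graded space. This space is $V(\Si,L)$.

Its support is governed by a face of the dual Thurston polytope. For a knot, a direction in which the support has width zero produces fibers of two different fibrations of $\Si\times S^1$, both missing the knot. Their double curve sum then exhibits a destabilizing annulus.

\section{Floer homology for manifolds with boundary}\label{S3}

In this section, $A$ is any finitely generated free abelian group. Graded dimensions lie in $\ZZ[A][\ep]/(\ep^2-1)$, where $\ep$ records parity. We write $f_\pm$ for the value of $f$ at $\ep=\pm1$, and $f^*$ for the image of $f$ under $e^a\mapsto e^{-a}$. The symbol $\doteq$ means equality up to a factor $\ep^ke^a$, or up to $\pm e^a$ after specializing $\ep$.

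\subsection{Assemblies}

\begin{definition}
A \emph{piece} is a compact connected oriented $3$-manifold $M$ with nonempty boundary, together with
\begin{itemize}
\item a homomorphism $\xi\colon H_1(M)\to A$ that is nonzero on each boundary component, and
\item a choice of orientation for each boundary component of genus at least two.
\end{itemize}
Among the latter components, those whose positive normal points inward form $R_-(M)$. The piece $-M$ is obtained by reversing the orientation of $M$ and keeping the other data.

An \emph{assembly} is a closed oriented manifold $Z$ obtained by gluing boundary components of pieces in pairs, respecting $\xi$ and the chosen orientations. We require that no gluing surface separates its component, and that every component of $Z$ contains a gluing surface of genus at least two.
\end{definition}

Let $R$ be the union of the gluing surfaces of genus at least two. Extend $\xi$ over $Z$, and give $\HM(Z,\fs;\eta)$ the degree $\frac12\xi(\PD c_1(\fs))\in A$. Let $p(Z)$ be the graded dimension of $\HM(Z|R;\eta)$, with $\eta$ generic on each component. The value of $c_1(\fs)$ on each gluing surface is prescribed, since it is zero on tori by (F3). Thus $p(Z)$ is independent of the extension of $\xi$, up to $\doteq$. By (F1), we have $p(-Z)\doteq p(Z)^*$.

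A \emph{flux} is a real $1$-cycle on the dual graph of an assembly. It is \emph{generic} if it pairs injectively with the integral first cohomology of each component of the graph. A generic flux is nonzero on every edge.

\begin{lemma}\label{lem:swap}
Suppose an assembly $Z'$ is obtained from $Z$ by a sequence of swaps along gluing surfaces, which respect $\xi$ and pass through assemblies. Suppose $Z$ has a generic flux that agrees on the two surfaces of each swap and induces a generic flux on $Z'$. Then $p(Z)\doteq p(Z')$.
\end{lemma}

\begin{proof}
Realize the flux by weighted arcs, crossing each gluing surface in one point. Add loops in each piece that span its first homology, with weights that are rationally independent of each other and of the fluxes. Call the result $\eta$. An integral cohomology class on a component of $Z$ or $Z'$ that annihilates $\eta$ must vanish on each piece. It therefore comes from the dual graph, and so it is zero. Hence $\eta$ is generic for both $Z$ and $Z'$.

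Now apply (F4). Each excision cobordism is the union of $S\times D^2$ and the product of the cut-open manifold with an interval, so $\xi$ extends over it. For any spin$^c$ structure on the cobordism, $\xi\cup c_1$ has the same value on the two ends. Thus the isomorphism preserves the $A$-grading. Being a cobordism map, it is also homogeneous for parity.
\end{proof}

\begin{lemma}\label{lem:euler}
If $Z$ is an assembly of the pieces $M_i$, then $p(Z)_-\doteq\prod_i\tau(M_i,R_-(M_i))$.
\end{lemma}

\begin{proof}
We may assume $Z$ is connected. Then $b_1(Z)>1$, because the dual graph has a cycle and $\xi$ is nonzero on the pieces. Cut $Z$ along $R$ to obtain $W$, with $\partial W=R_-\sqcup R_+$ and inclusions $i_\pm\colon R\to W$. The gluing tori are acyclic and have trivial torsion, so the product in the statement is $\tau(W,R_-)$.

Adjoin a variable $z$ that records intersection with $R$. Over the fraction field of $\ZZ[A]$, the homology of $R$ lies in degree one and has dimension $n=-\chi(R)$. If $Z$ is not acyclic, the Mayer--Vietoris sequence shows that $\tau(W,R_\pm)=0$. If it is acyclic, the same sequence gives
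$$\tau(Z)\doteq\kappa\det(z\,i_{-*}-i_{+*}),\qquad \tau(W,R_\pm)\doteq\kappa\det(i_{\pm*}),$$
where the determinants are taken on first homology and $\kappa$ is independent of $z$. In either case $\tau(Z)$ is a polynomial of degree at most $n$ in $z$, and its coefficients at $z^n$ and $z^0$ are $\tau(W,R_-)$ and $\tau(W,R_+)$. By duality, these are both zero or both nonzero.

On the other hand, (F2) and (F3) express $\tau(Z)$ as a symmetric polynomial with exponents of $z$ in $[-n/2,n/2]$, whose coefficient at $z^{n/2}$ is $p(Z)_-$. If $\tau(W,R_-)\ne0$, the span in $z$ is $n$, and we compare leading coefficients. Otherwise the span is smaller or the polynomial is zero, and symmetry gives $p(Z)_-=0$.
\end{proof}

\subsection{Blocks}
A \emph{block} is a piece of the form $B=(S\times I)\sm\nu(c\times\{\frac12\})$. Here $S$ is a closed surface of genus at least two, both ends are oriented like $S$, and $c$ is a nonseparating simple closed curve with $\xi(c)\neq0$. We call $\xi(c)$ the \emph{degree} of $B$ and set
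$$p(B)=1+\ep e^{\xi(c)}.$$
Note that $\tau(B,R_-(B))\doteq p(B)_-$. For a manifold $C$ with boundary that is glued from blocks, $p(C)$ denotes the product of their binomials.

A \emph{$k$-necklace} is the union of $k$ blocks given by $(S\times S^1)\sm\nu(c\times\{k\text{ points}\})$. It is also the union of $(S\sm\nu(c))\times S^1$ with the product of $c$ and a sphere with $k+2$ holes. Its Thurston norm is therefore
\begin{equation}\label{eq:neck}
x(\be)=|\chi(S)\,\be(S^1)|+k\,|\be(c)|.
\end{equation}
The curve $c$ and the $k$ meridians generate a summand of its first homology, subject only to the relation that the meridians sum to zero. Let $P$ be a sphere with $k$ holes, and suppose $\xi$ is given on $P\times S^1$ and is nonzero on the fiber. Then $P\times S^1$ can be replaced by a $k$-necklace with the same boundary and the same $\xi$ there, with $c$ in place of the fiber. In particular, a $2$-necklace can be inserted at any gluing torus, along any slope on which $\xi$ is nonzero.

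Let $r\ge3$, and let $a_1,\dots,a_r$ and $b_1,b_2,b_3$ be nonzero elements of $A$ with $\sum a_i=\sum b_j=0$. For each $i$, take the product of a pair of pants with $S^1$, and let $\xi$ send the fiber to $a_i$ and the boundary curves of the base to $b_1,b_2,b_3$. For each $j$, take the product of an $r$-holed sphere with $S^1$, and let $\xi$ send the fiber to $b_j$ and the boundary curves to $a_1,\dots,a_r$. Glue each product of the first kind to each product of the second kind along one torus, interchanging fiber and boundary curve. This gives a closed oriented manifold $G(a;b)$ over which $\xi$ extends. It becomes an assembly when the products are replaced by necklaces.

\begin{proposition}\label{prop:blocks}
If $Z$ is an assembly of blocks $B_i$, then $p(Z)\doteq\prod_i p(B_i)$.
\end{proposition}

\begin{proof}
Assume $Z$ is connected, and choose a generic flux. The three edges at a vertex of the dual graph define primitive cohomology classes with sum zero. Three such classes cannot be proportional, so any two of the corresponding fluxes are rationally independent.

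Give $-Z$ the opposite flux, and swap each gluing surface of $Z$ with its copy in $-Z$. The result is the disjoint union of the doubles $DB_i$, each with a generic flux. By Lemma \ref{lem:swap},
\begin{equation}\label{eq:double}
p(Z)\,p(Z)^*\doteq\prod_i p(DB_i).
\end{equation}

We next compute $p(DB)$. The double is a $2$-necklace with its two tori identified, and its norm is given by \eqref{eq:neck} with $k=2$. The dual polytope is a rectangle, and all its vertices are dual to fibered faces. The spin$^c$ structures counted by $p(DB)$ lie over one edge. This edge is parallel to $c$, which is primitive in $H_1(DB)$. By (F3), we have $p(DB)\doteq q(e^{\xi(c)})$, where $q$ depends only on the genus of $S$ and
$$q_+(z)=1+mz+z^2.$$
Lemma \ref{lem:euler} gives $q_-(z)\doteq(1-z)^2$, so $m\ge2$.

Suppose $m>2$. Then $q_+$ is irreducible. Take $r=3$, let $A$ have basis $a_1,a_2,b_1,b_2$, and apply \eqref{eq:double} to $G(a;b)$, using necklaces built from $S$. At $\ep=1$, the prime $q_+(e^{a_1})$ occurs exactly three times on the right. It is invariant under $*$ up to a unit, so it occurs an even number of times on the left. This contradiction shows that $m=2$, and hence $p(DB)\doteq p(B)^2$.

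Return to an arbitrary $Z$. The prime factors of $1\pm e^a$ are cyclotomic polynomials in a monomial, so they are invariant under $*$ up to units. Unique factorization in \eqref{eq:double} gives $p(Z)_\pm\doteq\prod p(B_i)_\pm$. Finally, the Newton polytope of $p(Z)_-$ is contained in that of $p(Z)_+$ and is a translate of it. The two polytopes therefore coincide, and the same monomial factor serves for both signs.
\end{proof}

\subsection{Caps}
A \emph{cap} for a piece $M$ is a connected manifold $C$, glued from blocks, together with an identification of boundaries that makes $M\cup C$ an assembly. Since $p(C)$ is not a zero divisor, we can form
$$p(M)=p(M\cup C)/p(C)$$
in the total ring of fractions.

\begin{proposition}\label{prop:cap}
Up to $\doteq$, the fraction $p(M)$ is independent of the cap. Moreover, $p(M)_-\doteq\tau(M,R_-(M))$.
\end{proposition}

\begin{proof}
Let $C$ and $C'$ be caps. Choose fluxes through the components of $\partial M$ whose only rational relation is that they sum to zero. Extend them over $C$, $-C$, and $C'$, and add cycles with new independent weights within each. Swapping along the components of $\partial M$ changes
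$$(M\cup C)\sqcup(-C\cup C')\qquad\text{into}\qquad(M\cup C')\sqcup(-C\cup C).$$
The flux is generic on all four manifolds, and the intermediate manifolds are connected assemblies. Lemma \ref{lem:swap} and Proposition \ref{prop:blocks} give
$$p(M\cup C)\,p(C)\,p(C')\doteq p(M\cup C')\,p(C)^2.$$
This proves the first claim. The second follows from Lemma \ref{lem:euler}.
\end{proof}

\begin{lemma}\label{lem:pants}
Let $M$ be a piece with disconnected boundary, and let $P$ be a pair of pants. Suppose the piece $M'$ is obtained by attaching $P\times S^1$ to $M$ along one or two tori, and that $\xi$ sends the fiber to $f\neq0$. If $M'$ has a cap, then so does $M$, and $p(M')\doteq(1+\ep e^f)\,p(M)$.
\end{lemma}

\begin{proof}
Insert a $2$-necklace between $P\times S^1$ and the cap, along the slope of the fiber. The union of $P\times S^1$ with the adjacent block is $S\times I$ with two parallel copies of $c$ removed. Placing these at different levels divides it into two blocks of degree $f$. The same closed manifold is now $M$ together with a cap having one more block. The new level surface differs homologically from an old one by a torus, so it imposes no further condition on $\fs$.
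\end{proof}

\section{The homology of a virtual link}\label{S4}

\subsection{The construction}
Let $L\subset\Si\times I$ with $g\ge1$, and take $A$ and $\xi$ as in \S2.2. Orient $\Si_0$ and $\Si_1$ so that their positive normals point downward. Then $X$ is a piece, and $\tau(X,R_-(X))\doteq\tau(X,\Si_1)$. (For $g=1$, this holds because $\Si_1$ is an acyclic torus.)

Write $[L]=d\ga_1$, where $\ga_1,\ga_2\in H_1(\Si)$ satisfy $\ga_1\cdot\ga_2=1$. Fix a homomorphism $\ell\colon A\to\ZZ$ with $\ell(\ga_1)=\ell(\mu)=1$. A cap is \emph{$N$-long} if the degree $f$ of each of its blocks satisfies $|\ell(f)|>N$.

\begin{lemma}\label{lem:long}
For every $N$, the exterior $X$ has an $N$-long cap.
\end{lemma}

\begin{proof}
Embed $\Si\times I$ in $Y=\Si\times S^1$. For large $n$, choose simple closed curves $c',c''$ in the primitive classes $\ga_2+n\ga_1$ and $-\ga_2-(n+d)\ga_1$. Place them at two successive levels above $\Si_1$. Let $E$ be the exterior of $L\cup c'\cup c''$, and let $r\ge 3$ be the number of components of this link.

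The link is null-homologous in $Y$. Hence $\xi$ extends over $E$, so that every meridian goes to $\mu$ and the $H_1(\Si)$-coordinate is induced by projection. The two parts of $E\sm X$ around $c'$ and $c''$ are blocks if $g\geq 2$, and products of a pair of pants with $S^1$ if $g=1$. Their degrees are $[c']$ and $[c'']\pm d\mu$, and $|\ell|$ is large on both.

The images under $\xi$ of a system of $r$ longitudes sum to a multiple of $\mu$. By changing framings, we can arrange that these images $a_1,\dots,a_r$ sum to zero and satisfy $|\ell(a_i)|>N$. Set $b_3=\mu$, and choose $b_1,b_2$ with sum $-\mu$ and with $|\ell(b_1)|,|\ell(b_2)|>N$. Then $E$ has the same oriented boundary, with the same $\xi$, as the product in $G(a;b)$ whose fiber has degree $b_3$. Put $E$ in its place. Replace the remaining products by necklaces, including the two parts of $E\sm X$ if $g=1$. The complement of $X$ is the required cap.
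\end{proof}

\begin{theorem}\label{thm:V}
The fraction $p(X)$ is a polynomial with nonnegative integer coefficients. It is the graded dimension of a summand $V(\Si,L)$ of $\HM(X\cup C|R;\eta)$, for any sufficiently long cap $C$ and generic $\eta$. Up to isomorphism and an overall shift, $V(\Si,L)$ is an invariant of $L\subset\Si\times I$, and its Euler characteristic is $\tau(X,\Si_1)$.
\end{theorem}

\begin{proof}
Let $Z=X\cup C$. If $g\ge2$, swap $Z\sqcup-Z$ along the components of $\partial X$, with fluxes as in Proposition \ref{prop:cap}. The result is $DX\sqcup(C\cup-C)$, so
\begin{equation}\label{eq:DX}
p(DX)\doteq p(X)\,p(X)^*.
\end{equation}
If $g=1$, first insert a $2$-necklace $Q$ into $Z$ along $\Si_1$, and leave it attached to $X$ during the swaps. This shows that $p(X)p(X)^*p(Q)$ is a polynomial. Different slopes give coprime polynomials $p(Q)_\pm$. Hence, in every genus, $p(X)_\pm\,p(X)_\pm^*$ is a polynomial.

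Every prime in the denominator $p(C)_\pm$ is invariant under $*$ up to a unit, so it has the same valuation on $p(X)_\pm$ and on $p(X)^*_\pm$. This valuation is therefore nonnegative. Thus $p(X)$ is a polynomial with rational coefficients.

Choose $N$ larger than the range of $\ell$ on the support of $p(X)$, and let $C$ be $N$-long. Orient the curves of its blocks so that their degrees $f$ satisfy $\ell(f)>N$. In the product $p(Z)\doteq p(X)\prod(1+\ep e^f)$, the terms on which $\ell$ is within $N$ of its minimum are exactly the terms of $p(X)$. Define $V(\Si,L)$ to be the corresponding summand. The remaining claims follow from Proposition \ref{prop:cap}.
\end{proof}

If $X$ is reducible, some nonempty sublink lies in a ball whose boundary is in $X$. This sphere is nonseparating in $X\cup C$, so $V(\Si,L)=0$ by (F3). Accordingly, we set $V(S^2,L)=0$.

\subsection{The skein triangle and local knots}

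\begin{proposition}\label{prop:skein}
Let $L_+,L_-,L_0\subset\Si\times I$ be an oriented skein triple, and let $U$ have graded dimension $1+\ep e^\mu$. After suitable shifts, there is an exact triangle
$$V(\Si,L_+)\to V(\Si,L_-)\to V(\Si,L_0)\otimes U\to V(\Si,L_+)$$
whose maps preserve the $A$-grading and are homogeneous for parity.
\end{proposition}

\begin{proof}
Assume $g\ge1$. Let $O\subset X_+$ be a crossing circle, bounding a disk that $L_+$ meets twice with opposite signs. The exterior $X_+$, the exterior $X_-$, and the result $X_O$ of zero surgery on $O$ form a surgery triple. The class $\xi$ vanishes on $\partial\nu(O)$, so it extends over all three fillings and over the surgery cobordisms.

In $X_O$, the punctured disk extends to an annulus bounded by two meridians of $L_+$. A neighborhood of this annulus and of the boundary tori it meets is a product of a pair of pants with the meridian. Its complement is the exterior $X_0$ of $L_0$. By Lemma \ref{lem:pants}, we have $p(X_O)\doteq(1+\ep e^\mu)p(X_0)$.

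Attach the same cap $C$ to all three fillings, and use one extension of $\xi$. A generic cycle in the complement of $O$ is generic in each filling. Thus (F5) gives an exact triangle preserving the $A$-grading, whose terms have graded dimensions $p(X_\bullet)p(C)$. The swaps in Proposition \ref{prop:cap} take place away from $O$, so changing $C$ shifts the $A$-degrees of the three polynomials $p(X_\bullet)$ by a common amount. We may therefore take $C$ to be $N$-long, with $N$ larger than the range of $\ell$ on the union of their supports. The part of the triangle on which $\ell$ is within $N$ of its minimum is the required triangle, after dualizing if necessary.
\end{proof}

\begin{proposition}\label{prop:local}
If $L\#J$ is obtained by tying a classical knot $J$ locally into $L$, then
$$V(\Si,L\#J)\cong V(\Si,L)\otimes\widehat{\mathit{HFK}}(J;\Lambda)$$
as $A$-graded spaces, where Alexander grading $i$ corresponds to degree $i\mu$.
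\end{proposition}

\begin{proof}
Tying in $J$ replaces a neighborhood of a meridian circle of $L$ by the exterior of $J$. Insert a $2$-necklace of genus two between $X$ and its cap, along the meridional slope. The meridian circle can then be moved to the curve $c$ in a collar $S\times I$ of a level surface. Swapping the two ends of this collar gives $p(X_{L\#J})\doteq p(X_L)\,p(Y_J)$, where $Y_J$ is $S\times S^1$ with a neighborhood of $c$ replaced by the exterior of $J$.

The manifold $Y_J$ is a closure of the sutured knot exterior in the sense of \cite{KM2}. Its untwisted homology $\HM(Y_J|S)$ is isomorphic to $\widehat{\mathit{HFK}}(J)$ with its Alexander grading \cite{Lek,BS}. It remains to remove the twisting. Adding a real multiple of $\PD c_1(\fs)$ to $\eta$ changes the holonomy in proportion to spectral flow. After rescaling the generators, this only multiplies the differential by a unit. For each $\fs$, we may thus assume that $\eta$ lies in $S$. Such a cycle does not change the total dimension \cite[Corollary 3.4]{KM2}, and so it does not change the dimension of any summand.
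\end{proof}

\subsection{The support and destabilization}
Regard $\al\in H^1(\Si;\ZZ)$ both as a class on $X$ and as a function on $A$ that vanishes on $\mu$. If $V(\Si,L)\neq0$, let $w_\al$ be the difference between the largest and smallest values of $\al$ on its support. The use of a double curve sum in part (3) below is modeled on Juh\'asz's study of the sutured Floer polytope \cite{Juh}.

\begin{proposition}\label{prop:support}
Suppose $g\ge1$ and $X$ is irreducible.
\begin{enumerate}
\item The space $V(\Si,L)$ is nonzero.
\item For every $\al$, we have $w_\al\le x_X(\al)$.
\item If $L=K$ is a knot and $w_\al=0$ for some $\al\ne0$, then $K$ is not minimal.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Z=X\cup C$ be as in Lemma \ref{lem:long}. Its pieces are irreducible and have incompressible boundary, so $Z$ is irreducible. The gluing tori cut $Z$ into necklaces and one further manifold, which is $E$ if $g\ge2$ and $X$ if $g=1$.

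Take one level surface in each necklace, together with $\Si_1$ if $g\ge2$, and let $u$ be dual to their union. This union is norm-minimizing, by additivity, \eqref{eq:neck}, and Lemma \ref{lem:fill}. Every other component of $R$ differs homologically from one of the chosen surfaces by tori. So among the spin$^c$ structures with nonzero homology, $p(Z)$ counts exactly those with $\langle c_1(\fs)\cup u,[Z]\rangle=x_Z(u)$. These exist by (F3), which proves (1).

Extend $\al\circ\xi$ over $Z$, using the pullback of $\al$ on $E$ when $g\geq 2$, and call the extension $\al$. For large $n$, the maximum of $c_1(\fs)\cup(nu\pm\al)$ is attained on the spin$^c$ structures counted by $p(Z)$. Widths add under multiplication of polynomials, so (F3) gives
$$x_Z(nu+\al)+x_Z(nu-\al)=2n\,x_Z(u)+2w_\al+2\sum_f|\al(f)|,$$
where $f$ runs over the degrees of the blocks. By \eqref{eq:neck}, each necklace contributes equally to the two sides. If $g=1$, what remains is $w_\al=x_X(\al)$. If $g\ge2$, what remains is
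\begin{equation}\label{eq:width}
x_E(nu+\al)+x_E(nu-\al)=2n(2g-2)+2w_\al+2|\al(c')|+2|\al(c'')|.
\end{equation}
To finish (2) when $g\ge2$, double a norm-minimizing surface for $\al$ in $X$. Applying (F3) to $DX$ and using \eqref{eq:DX} gives $2w_\al\le2x_X(\al)$.

For (3), it is enough to represent a nonzero class in $H_2(\Si\times I,\partial)$ by annuli and tori that miss $K$. Indeed, a component that misses either end of $\Si\times I$ is null-homologous. Some annulus must therefore join the two ends and have a homologically nontrivial core.

Suppose $g=1$. Then $x_X(\al)=0$. Lemma \ref{lem:fill} shows that $\al(K)=0$ and that $\al$ is dual to a surface of the required kind.

Suppose $g\ge2$, and let $E_K$ be the exterior of $K$ in $Y=\Si\times S^1$. Filling in $c'$ and $c''$, we deduce from \eqref{eq:width} and Lemma \ref{lem:fill} that
$$x_{E_K}(nu+\al)+x_{E_K}(nu-\al)\le2n(2g-2).$$
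Filling in $K$ shows that each term on the left is at least $n(2g-2)+|\al(K)|$. Hence $\al(K)=0$, and the classes $nu\pm\al$ are dual to closed surfaces $F_\pm$ that miss $K$ and are norm-minimizing in $Y$.

Consider any norm-minimizing surface of positive norm in $Y$. A component of genus at least two is incompressible. It is therefore isotopic to a surface transverse to the circles, and so it is a fiber of a fibration of $Y$ over $S^1$ \cite[Chapter VI]{Jaco}. The other components lie in its complement, which is a product. Thus the surface consists of coherently oriented parallel fibers, together with null-homologous spheres and tori.

Discard the spheres and tori from $F_\pm$. Since $E_K$ is irreducible, we can isotope $F_+$ in $E_K$ so that every curve of $F_+\cap F_-$ is essential on both surfaces. These curves cut $F_\pm$ into subsurfaces of nonpositive Euler characteristic. The oriented double curve sum $F$ of $F_+$ and $F_-$ therefore has no spheres. It misses $K$, it is dual to $2nu$, and it satisfies $\chi_-(F)=2n(2g-2)$. So $F$ is norm-minimizing in $Y$, and it consists of tori and of $2n$ parallel surfaces isotopic to $\Si_1$.

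Let $H$ be the product region between consecutive fibers of $F$ that contains $K$, shrunk slightly into its interior. The pairs $(H,K)$ and $(\Si\times I,K)$ are diffeomorphic. To see this, lift both to $\Si\times\RR$ so that they contain the same lift of $K$. Each then becomes the same large product when collars are added.

Along each curve of $F_+\cap F_-$, a small annulus joins the two resolved sheets of $F$. After a small isotopy, $F_+$ is the union of these annuli with its own subsurfaces lying in $F$. Within $H$, those subsurfaces lie on tori of $F$. A torus divided into subsurfaces of nonpositive Euler characteristic is divided into annuli. Hence $F_+\cap H$ is a union of annuli missing $K$. It is dual to $(nu+\al)|_H=\al|_H$, which is nonzero. This proves (3).
\end{proof}

\subsection{Main result}\label{ss:main}

\begin{definition}
For a virtual link $L$, let $\VH(L)$ be the space $V$ of its minimal representative, with the $A$-grading pushed forward by $\rho$. If the minimal surface is disconnected, take the tensor product over its components. We write $\VH_{i,j,k}(L)$ for the part of bidegree $(i,j)$ and parity $k$.
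\end{definition}

\begin{theorem}\label{thm:main}
Up to isomorphism and an overall shift, the finite-dimensional graded vector space $\VH(L)$ is an invariant of the virtual link $L$. Up to units,
$$\sum_{i,j,k}(-1)^k\dim\VH_{i,j,k}(L)\,s^it^j=\De^0_L(s,t).$$
Moreover, the following hold for knots.
\begin{enumerate}
\item A virtual knot $K$ is classical if and only if $\VH(K)=0$.
\item A virtual knot $K$ is almost classical if and only if $i-j$ is constant on the support of $\VH(K)$.
\item A knot $K\subset\Si\times I$ with $g\ge1$ is minimal if and only if the support of $V(\Si,K)$ projects to a set that affinely spans $H_1(\Si;\RR)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Invariance follows from Theorem \ref{thm:V} and Kuperberg's theorem. The Euler characteristic is given by Theorem \ref{thm:V} and Lemma \ref{lem:torsion}, since $\De^0$ is multiplicative under disjoint union and vanishes on classical links.

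If $K$ is classical, then $\VH(K)=0$. Otherwise its minimal representative has $g\ge1$ and does not lie in a ball. Its exterior is then irreducible, and Proposition \ref{prop:support}(1) gives $\VH(K)\ne0$. This proves (1).

For (2), work with the minimal representative and set $\al(\ga)=\ga\cdot[K]$. By the definition of $\rho$, the function $i-j$ is $\al$. If $K$ is almost classical, then $\al=0$. If it is not, then $\al\neq0$, and Proposition \ref{prop:support}(3) gives $w_\al>0$.

For (3), suppose first that $K$ is minimal. By Proposition \ref{prop:support}, the support is nonempty and $w_\al>0$ for every nonzero integral class $\al$. Its projection consists of lattice points, so it lies in no affine hyperplane. Now suppose that $K$ is not minimal. If $X$ is reducible, the support is empty. Otherwise some $\al\ne0$ is dual to an annulus in $X$, and Proposition \ref{prop:support}(2) gives $w_\al=0$.
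\end{proof}

\begin{corollary}
If $K$ has virtual genus $g\ge1$, then $\dim\VH(K)\ge2g+1$.
\end{corollary}

\subsection{Applications}

\begin{example}\label{ex:hopf}
Proposition \ref{prop:blocks} gives $p(T^2\times I)\doteq1$. By Lemma \ref{lem:pants}, an essential simple closed curve $K\subset T^2$ therefore has $\dim V(T^2,K)=2$. The virtual Hopf link consists of two dual curves at different levels of $T^2\times I$. Two applications of the lemma show that its homology has graded dimension $(1+\ep s)(1+\ep t)$.
\end{example}

Combining Theorem \ref{thm:main} with the vanishing theorem of \cite{BC} gives the following.

\begin{corollary}
Suppose $K$ is concordant to an almost classical knot but is not itself almost classical. Then $\VH(K)$ is nonzero on at least two diagonals, and its even and odd parts have equal dimension in every bidegree.
\end{corollary}

This applies to the slice knots $4.59$ and $4.98$ of \cite[\S 2.4]{BC}. In particular, $\VH$ is strictly stronger than $\De^0$.

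The polynomial also bounds the virtual crossing number \cite{BDG}, and this bound lifts to the homology.

\begin{proposition}
If $K$ has a diagram with $v$ virtual crossings, then any two values of $i-j$ on the support of $\VH(K)$ differ by at most $2v$.
\end{proposition}

\begin{proof}
Add a handle at each virtual crossing, and set $\al(\ga)=\ga\cdot[K]$ on the resulting surface. Each handle carries two dual curves, each of which meets the diagram once. Smoothing these pairs, suitably oriented, represents $[K]$ by $v$ disjoint curves that each meet the diagram twice. The punctured vertical annuli over them show that $x_X(\al)\le2v$. By Proposition \ref{prop:support}(2), it suffices to check that destabilization does not increase $x_X(\al)$.

Let $F$ be norm-minimizing. After surgering $F$ along disks in the destabilizing annulus, we may assume that it meets this annulus either in core circles or in spanning arcs. Cut along the annulus and attach two copies of $D^2\times I$. In the first case, cap the circles with disks, which does not increase $\chi_-$. In the second case, the signed number of arcs is zero, because $\al$ vanishes on the core. Join them in pairs by disjoint vertical rectangles on each side. This preserves the total Euler characteristic. The affected components have at least two boundary circles, both before and after, so it also preserves $\chi_-$. The new surface is dual to the corresponding class $\al$ of the destabilized knot.
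\end{proof}

\subsection{Concluding remarks}
The first knot in Example \ref{ex:hopf} represents the unknot, so $V$ is not invariant under stabilization. For this reason, the triangle of Proposition \ref{prop:skein} is a statement about a fixed surface. It gives a triangle for $\VH$ when all three links are minimal there. We expect that destabilization never increases the dimension of $V$ in any bidegree, but we have not proved this.

We have defined $\VH$ only up to isomorphism, and we have not constructed maps for virtual cobordisms. It would be interesting to know whether a virtual ribbon concordance induces an injection, and whether the cancellation in the theorem of Boden and Chrisman comes from a differential on $\VH$. Another natural problem is to compute $\VH$ directly from a Gauss diagram.

\end{document}
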